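\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage,cite}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\av}[1]{\big\langle\!\big\langle #1\big\rangle\!\big\rangle}

\title{\bf Mapping non-GR deviations with extreme mass-ratio inspirals\\ without field equations or fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gravitational waves from extreme mass-ratio inspirals are expected to map the geometry of massive black holes. Beyond general relativity, that geometry is often described by a parametrized deformation of the Kerr metric. Such a metric comes without field equations, so forecasts have had to assume an emission law and keep only a few deviation parameters. We solve the mapping problem for the refined deformed Kerr geometry with neither restriction. The results hold to all post-Newtonian orders and are exact in the spin and the deformations. For a rotating body, the precession frequencies of one nearly circular, nearly equatorial inspiral determine all the radial functions of the metric up to exactly one number, the mass. We characterize the precession curves that can occur, and find a one-parameter family of non-Kerr metrics whose curves are exactly those of Kerr. We then prove that the frequencies of eccentric orbits fix the mass, and hence the whole metric, whenever the first post-Newtonian periastron advance is nonzero. Without rotation, or without the polar frequency, an arbitrary function stays undetermined. We also give a phase combination that vanishes in Kerr for every radiation-reaction law, and its leading response to each deviation at arbitrary eccentricity.
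\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

Gravitational-wave (GW) astronomy has made the geometry around black holes open to measurement. The most detailed information is expected from extreme mass-ratio inspirals (EMRIs), in which a stellar-mass secondary orbits a massive primary for a very large number of cycles in the band of the Laser Interferometer Space Antenna (LISA) \cite{Babak}. At leading order in the mass ratio the secondary drifts through a sequence of geodesics, and the signal is a sum of harmonics of their three fundamental frequencies \cite{Drasco,Hinderer}.

Within general relativity (GR), the claim that this signal maps the spacetime rests on a theorem of Ryan \cite{Ryan}. It says that the precession frequencies of nearly circular, nearly equatorial orbits, as functions of the orbital frequency, determine the multipole moments of a stationary, axisymmetric, reflection-symmetric vacuum field. His method has been extended to tidal coupling \cite{Li}, electrovacuum fields \cite{Sotiriou} and scalar-tensor gravity \cite{Pappas}. In every case, field equations are used to relate the moments to the metric.

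Theory-agnostic tests start from a parametrized metric instead. Deformations of Kerr that keep a Carter-like constant were built in \cite{Vigeland,Johannsen,Carson} and refined in \cite{Yagi}. EMRI waveforms for such metrics were developed in \cite{Gair,Moore,Chowdhuri}. Kumar, Singh, Chowdhuri and Bhattacharyya \cite{Kumar} treated eccentric equatorial inspirals in the refined metric, at leading post-Newtonian (PN) order and linearly in three parameters $(\alpha_{11},\alpha_{51},\epsilon_1)$. They quoted detection thresholds of roughly $10^{-8}$--$10^{-7}$. More recently, Tahura, Mahdi and Yagi \cite{Tahura} computed strong-field fluxes for circular orbits in a subclass with one free function.

Two difficulties remain. The emission law has to be taken over from GR, as \cite{Kumar,Tahura} both point out. Also, a large dephasing at fixed source parameters does not show that a deviation can be identified, since other parameters may imitate it \cite{Glampedakis,Das,Qi}. To our knowledge there has been no analogue of Ryan's theorem for these metrics.

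In this paper we prove one, using Ryan's choice of observables and adding eccentric orbits. All five radial functions of the refined metric are left free, and no flux is assumed. We show that circular orbits around a rotating body determine the metric up to precisely its mass (Result 1), and that eccentric orbits determine the mass if the 1PN periastron advance is nonzero (Result 2). Section~\ref{sec:metric} removes the coordinate freedom from the metric. Section~\ref{sec:orbits} gives exact expressions for the frequencies. Section~\ref{sec:flux} shows that the leading-order effect found in \cite{Kumar} is a change of mass, and constructs a phase that does not depend on the flux. Section~\ref{sec:detect} proves the two main results, and Section~\ref{sec:disc} discusses their scope.

\textit{Notation and Convention:} We use $G=c=1$ and signature $(-,+,+,+)$. The secondary has mass $\mu$. Lengths are in units of the physical mass $m$ of the primary, defined in (\ref{mJ}), except where $m$ is displayed or metrics of different mass are compared.

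\section{Deformed Kerr Geometry: A Normal Form}\label{sec:metric}

The refined metric \cite{Yagi} is simplest in inverse form. With $E=-p_t$ and $L=p_\phi$,
\begin{equation}\label{metric}
\tilde\Sigma\,g^{\alpha\beta}p_\alpha p_\beta=A_5p_r^2+p_\theta^2+\Big(aE\sin\theta-\frac{L}{\sin\theta}\Big)^2-\frac{A_1^2E^2-2aA_0EL+a^2A_2^2L^2}{A_5},
\end{equation}
where $\tilde\Sigma=r^2+f(r)+a^2\cos^2\theta$. As in \cite{Kumar}, the optional angular function $g(\theta)$ in $\tilde\Sigma$ is set to zero. The radial functions are
\begin{equation}\label{series}
\begin{aligned}
A_i&=r^2+a^2+r^2\sum_{j\ge1}\alpha_{ij}\frac{M^j}{r^j}\quad(i=0,1),& A_2&=1+\sum_{j\ge1}\alpha_{2j}\frac{M^j}{r^j},\\
A_5&=r^2-2Mr+a^2+r^2\sum_{j\ge1}\alpha_{5j}\frac{M^j}{r^j},& f&=r^2\sum_{j\ge1}\epsilon_j\frac{M^j}{r^j}.
\end{aligned}
\end{equation}
We assume that these series converge for large $r$, as every truncation does. The coefficients need not be small.

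One of the five functions only labels the radial coordinate (compare \cite{Doubly} for the static Johannsen metric). To remove it, define $u=(r^2+f)^{-1/2}$, which is an invertible analytic function of $1/r$ near infinity, and set
\begin{equation}\label{defs}
1+X=u^2\Big(\frac{A_1^2}{A_5}-a^2\Big),\quad Y=au^2\Big(\frac{A_0}{A_5}-1\Big),\quad Z=u^2\Big(1-\frac{a^2A_2^2}{A_5}\Big),\quad \frac1{H^2}=\frac{A_5}{u^2}\Big(\frac{du}{dr}\Big)^2 .
\end{equation}
Then $\tilde\Sigma=u^{-2}+a^2\cos^2\theta$ and
\begin{equation}\label{normal}
\tilde\Sigma\,g^{\alpha\beta}p_\alpha p_\beta=\frac{u^2p_u^2}{H^2}-\frac{(1+X)E^2-2YEL-ZL^2}{u^2}+p_\theta^2+L^2\cot^2\theta-a^2E^2\cos^2\theta .
\end{equation}
We call $a^2$, together with the four functions $X,Y,Z,H$ of $u$, the \emph{normal form}. Metrics with the same normal form differ only by a change of radial coordinate.

At large distance $X\simeq2mu$ and $Y\simeq2Ju^3$. The physical mass and angular momentum are exactly
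\begin{equation}\label{mJ}
m=M\big(1+\alpha_{11}-\tfrac12\alpha_{51}-\tfrac12\epsilon_1\big),\qquad J=aM\big(1+\tfrac12\alpha_{01}-\tfrac12\alpha_{51}\big),
\end{equation}
in agreement with \cite{Yagi}. We always take $m>0$. We call the metric \emph{rotating} if $J\ne0$, which implies $a\neq0$, and we assume this unless stated otherwise. In units $m=1$,
\begin{equation}\label{coeffs}
\begin{aligned}
X&=2u\,(1+X_1u+X_2u^2+\cdots),& Y&=2Ju^3(1+Y_1u+Y_2u^2+\cdots),\\
Z&=u^2(1-a^2u^2+Z_3u^3+\cdots),& H&=1+H_1u+H_2u^2+\cdots .
\end{aligned}
\end{equation}
Conversely, any convergent series of this form with $a\neq0$ come from a refined metric. Indeed, putting $f=0$ and $r=1/u$ and solving (\ref{defs}) for the $A_i$ gives functions of the form (\ref{series}).

Kerr has $J=a$, $X_1=Y_1=2$, $H_1=1$ and $H_2=(3-a^2)/2$. In general $H_1$ is the parametrized post-Newtonian coefficient $\gamma$, and (\ref{defs}) gives
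\begin{equation}\label{gamma}
\gamma=H_1=1+(\epsilon_1-\alpha_{11})M/m .
\end{equation}

\section{Eccentric orbital motion and its frequencies}\label{sec:orbits}

We consider bound geodesics of any eccentricity and of infinitesimal inclination, labelled by $\ell=L/E$ and $\xi=\mu^2/E^2-1$. Introduce the Mino-type time \cite{Mino} defined by $dx^\alpha/d\lambda=\tilde\Sigma p^\alpha/E$. On the equator, Hamilton's equations for (\ref{normal}) give
\begin{equation}\label{geo}
\begin{gathered}
H^2\Big(\frac{du}{d\lambda}\Big)^2=\R\equiv X-2\ell Y-\ell^2Z-\xi,\\
\frac{d\phi}{d\lambda}=\frac{Y+\ell Z}{u^2},\qquad \frac{dt}{d\lambda}=\frac{1+X-\ell Y}{u^2}.
\end{gathered}
\end{equation}
The Carter constant is $(d\theta/d\lambda)^2+\ell^2\cot^2\theta+a^2\xi\cos^2\theta$. Small polar oscillations therefore have frequency $(\ell^2+a^2\xi)^{1/2}$ in $\lambda$. We denote the frequencies with respect to $t$ by $\Omega_r,\Omega_\theta,\Omega_\phi$, and define the periastron and nodal advances by
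\begin{equation}
k=\frac{\Omega_\phi-\Omega_r}{\Omega_r},\qquad n=\frac{\Omega_\phi-\Omega_\theta}{\Omega_r}.
\end{equation}
We orient $\phi$ so that the observed orbits have $\ell>0$, and allow either sign of $J$.

The radial integrals can be done by Sommerfeld's contour method (see \cite{Damour}). Put $w=1/\ell$ and
\begin{equation}\label{Pi}
\Pi=-\frac{w^2\R}{u^2}=\frac{Z+2wY+w^2(\xi-X)}{u^2}.
\end{equation}
Fix a small circle $|u|=u_0$. For all sufficiently small complex $(\xi,w)$, the function $\Pi$ is close to $1$ on this circle. Hence
\begin{equation}\label{bracket}
\av{\varphi}=\frac1{2\pi i}\oint_{|u|=u_0}\frac{H\varphi}{\sqrt\Pi}\,\frac{du}{u}
\end{equation}
is analytic in $(\xi,w)$ near $(0,0)$. By Rouch\'e's theorem, $u^2\Pi$ has exactly two zeros inside the circle. For small $w>0$ and $0<\xi<\xi_c(w)$, where $\xi_c\simeq w^2$ belongs to the circular orbit, these zeros are the turning points $u_a<u_p$.

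If $\varphi$ is holomorphic in the disc, shrinking the contour onto the cut $[u_a,u_p]$ gives
\[
w\av{\varphi}=\frac1\pi\int_{u_a}^{u_p}\frac{H\varphi}{\sqrt\R}\,du .
\]
For $dt/d\lambda$ one must also subtract the residue at $u=0$, near which $u\sqrt\Pi=-w\sqrt{\xi-2u+\cdots}$. We obtain the exact expressions
\begin{equation}\label{exact}
\begin{gathered}
1+k=\av{(Z+wY)/u^2},\qquad n=\av{(Z+wY)/u^2-\sqrt{1+a^2\xi w^2}},\\
\frac1{\Omega_r}=\frac{1+b\,\xi}{\xi^{3/2}}+\av{(w+wX-Y)/u^2},\qquad b=2+H_1 .
\end{gathered}
\end{equation}
The last bracket vanishes at $w=0$, because $Y/u^2=O(u)$. Expanding in $w$ at fixed $\xi$ (Appendix~\ref{app:exp}) gives
\begin{equation}\label{kn}
k=(k_0+k_1\xi)\,w^2+O(w^3),\qquad n=2J(1+s\,\xi)\,w^3+O(w^4),
\end{equation}
where
\begin{equation}\label{ks}
k_0=X_1+H_1,\qquad k_1=-\tfrac12H_2-\tfrac14a^2,\qquad s=-\tfrac12(Y_1+H_1).
\end{equation}
The coefficients displayed in (\ref{kn}) are exact in $\xi$. The number $k_0$ measures the 1PN periastron advance. For Kerr, $(k_0,k_1,s,b)=(3,-\frac34,-\frac32,3)$.

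The labels $(\xi,w)$ are not observable, so we eliminate them. Let $y=\Omega_r^{1/3}$ and $\zeta=n^{1/3}$, with real cube roots. By (\ref{exact}) and (\ref{kn}), the map $(\sqrt\xi,w)\mapsto(y,\zeta)$ is analytic at the origin. Its Jacobian there is $(2J)^{1/3}\neq0$. The three frequencies therefore obey a relation
\begin{equation}\label{surface}
k=\F(y,\zeta)
\end{equation}
with $\F$ analytic at the origin. The physical part of this surface ends on the circular orbits. We describe that edge by the two \emph{precession curves}
\begin{equation}\label{curves}
\nu=\Omega_\phi/\Omega_\theta,\qquad \kappa=\Omega_r^2/\Omega_\theta^2,
\end{equation}
regarded as functions of $\Omega_\phi$.

\section{Fluxes, orbital evolution and a flux-independent phase}\label{sec:flux}

At leading PN order $\R=2mu-\ell^2u^2-\xi$, which is the Kepler problem with mass $m$. With semi-latus rectum $p$ and eccentricity $e$, the quadrupole formula gives \cite{Peters}
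\begin{equation}\label{peters}
\begin{gathered}
\dot p=-\frac{8\mu m^2}{5p^3}(1-e^2)^{3/2}(8+7e^2),\qquad
\dot e=-\frac{\mu m^2e}{15p^4}(1-e^2)^{3/2}(304+121e^2),\\
\Omega_\phi=m^{1/2}p^{-3/2}(1-e^2)^{3/2}.
\end{gathered}
\end{equation}
Inserting (\ref{mJ}) and linearizing reproduces the factors $1+2\alpha_{11}-\alpha_{51}-\epsilon_1$ and $1+\frac12\alpha_{11}-\frac14\alpha_{51}-\frac14\epsilon_1$ of \cite{Kumar}. The phase found there is thus exactly matched, at the order of that calculation, by a Kerr inspiral of mass $m$. In fact, if only $\alpha_{51}$ is nonzero, (\ref{metric}) \emph{is} the Kerr metric. The freedom to absorb this combination into the mass was noted in \cite{Yagi}. It means that thresholds computed at fixed $M$ do not bound any departure from Kerr. The first genuine effect is at 1PN order, where to linear order
\begin{equation}
k_0=3-3\alpha_{11}+\alpha_{12}-\tfrac12\alpha_{52}+\tfrac52\epsilon_1-\tfrac12\epsilon_2 .
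\end{equation}
Unknown corrections to the flux can enter the phase at this order or earlier.

Relation (\ref{surface}) avoids that problem. In the adiabatic limit, radiation reaction decides which path the inspiral takes on the surface and how fast, but cannot move it off the surface. Let $\Phi_A=\int\Omega_A\,dt$ be the observed phases, and let $\F_{\rm K}$ be the function $\F$ of a Kerr metric with $a\ne0$. Then
\begin{equation}\label{Psi}
\Psi\equiv\Phi_\phi-\Phi_r-\int\F_{\rm K}(y,\zeta)\,d\Phi_r=\int(\F-\F_{\rm K})\,d\Phi_r .
\end{equation}
This phase is built from the observed frequencies, and it vanishes in that Kerr metric for every flux.

Its response to each deviation has a closed form. At fixed $m$ and $a$, perturb Kerr by
\[
\delta X=2\sum_{j\ge1}\delta X_ju^{j+1},\quad \delta Y=2a\sum_{j\ge0}\delta Y_ju^{j+3},\quad \delta Z=\sum_{j\ge3}\delta Z_ju^{j+2},\quad\delta H=\sum_{j\ge1}\delta H_ju^j .
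\]
We work linearly and keep the leading PN order for each coefficient. Then $w^2=1/p$ and $\Pi=1-2/(pu)+\varepsilon^2/(pu)^2$, with $\varepsilon=\sqrt{1-e^2}$. The generating function of the Legendre polynomials $P_j$ gives
\[
\Pi^{-1/2}=\sum_{j\ge0}\frac{\mathcal A_j}{(pu)^{j}},\quad \Pi^{-3/2}=\sum_{j\ge1}\frac{\mathcal B_j}{(pu)^{j-1}},\qquad
\mathcal A_j=\varepsilon^jP_j(1/\varepsilon),\quad \mathcal B_j=\varepsilon^{j-1}P_j'(1/\varepsilon).
\]
Both $\mathcal A_j$ and $\mathcal B_j$ are polynomials in $e^2$.

By (\ref{exact}), $\delta X_j$ and $\delta H_j$ produce $\delta k=p^{-j}(\mathcal B_j\delta X_j+\mathcal A_j\delta H_j)$, and a change in $n$ that is smaller by $p^{-3/2}$. The other two produce $\delta n=p^{-j}\mathcal A_j(2ap^{-1/2}\delta Y_{j-1}+\delta Z_j)$, and a change in $k$ of the same order. By (\ref{kn}), $\partial\F_{\rm K}/\partial n\simeq2k/3n=p^{1/2}/a$, while the dependence of $\F_{\rm K}$ on $\Omega_r$ starts only at order $p^{-2}$. Therefore
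\begin{equation}\label{resp}
\frac{d\Psi}{d\Phi_r}\simeq\sum_{j\ge1}\frac1{p^{j}}\Big[\mathcal B_j\,\delta X_j+\mathcal A_j\Big(\delta H_j-2\,\delta Y_{j-1}-\frac{p^{1/2}}{a}\,\delta Z_j\Big)\Big],
\end{equation}
with $\delta Z_1=\delta Z_2=0$. Since $\Phi_r$ is of order $m/\mu$, the phase $\Psi$ has the same large enhancement as an ordinary dephasing. Equation (\ref{resp}) also shows that different deviations can cancel at leading order. To decide whether they can cancel to all orders, we need the exact treatment that follows.

\section{Detectability: Circular and Eccentric Orbits}\label{sec:detect}

We now ask how much of the normal form is fixed by the functions $\nu$, $\kappa$ and $\F$. No expansion in the spin or in the deformations is made in this section.

\subsection{Circular orbits}\label{sec:circ}

Write $\D=u\,d/du$, let a prime denote $d/du$, and set
\[
X=2u\bar X,\qquad Y=u^3\bar Y,\qquad Z=u^2(1-u^2\bar Z),\qquad W\equiv\frac{Z'}{2u}=1-2u^2\bar Z-\tfrac12u^2\D\bar Z .
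\]
A circular orbit has $\R=0$ and $X'-2\ell Y'-\ell^2Z'=0$. The two roots of this quadratic are
\[
\ell=\frac{P(u)}{v}+uS(u),\qquad v=\pm\sqrt u,
\]
where $P>0$ and $S$ are fixed by the product and the sum of the roots:
\begin{equation}\label{C12}
\bar X+\D\bar X=(P^2-u^3S^2)\,W,\qquad 3\bar Y+\D\bar Y=-2SW .
\end{equation}
Thus $P$ and $S$ are analytic at $u=0$, where
\begin{equation}\label{base}
(\bar X,P,S,\bar Y,\bar Z)=(1,\,1,\,-3J,\,2J,\,a^2).
\end{equation}

Define $\Lambda=v\ell$, $N=v\,d\phi/d\lambda$, $\Theta^2=v^2(\ell^2+a^2\xi)$ with $\Theta>0$, and $x=(m\Omega_\phi)^{1/3}$. From (\ref{geo}) and $\R=0$,
\begin{equation}\label{aux}
\begin{aligned}
\Lambda&=P+v^3S,&\Theta^2&=\Lambda^2+a^2v^4\big[2\bar X-2v^3\Lambda\bar Y-\Lambda^2(1-v^4\bar Z)\big],\\
N&=\Lambda(1-v^4\bar Z)+v^3\bar Y,\quad& x&=v\,N^{1/3}\big(1+2v^2\bar X-v^5\Lambda\bar Y\big)^{-1/3}.
\end{aligned}
\end{equation}
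The squared radial frequency in $\lambda$ is $-\R_{uu}/2H^2$. Differentiating $\R_u=0$ along the family of circular orbits gives $\R_{uu}=2(Y'+\ell Z')\ell'=2Z'P\ell'/v$. The precession curves are therefore determined by
\begin{align}
\nu(x)\,\Theta&=N,\label{C3}\\
\kappa(x)\,\Theta^2&=H^{-2}\,WP\,\big[P-2\D P-2v^3(S+\D S)\big].\label{C4}
\end{align}
They are analytic at $x=0$. Negative $x$ describes the opposite sense of revolution, so by analyticity either sense determines the other. Expanding (Appendix~\ref{app:exp}),
\begin{equation}\label{lead}
\nu=1+2Jx^3-\tfrac32a^2x^4+\nu_5x^5+\cdots,\qquad \kappa=1-2k_0x^2+12Jx^3+\kappa_4x^4+\kappa_5x^5+\cdots.
\end{equation}
An observer who does not know $m$ measures the coefficients $\hat\nu_j=m^{j/3}\nu_j$ and $\hat\kappa_j=m^{j/3}\kappa_j$ of $\Omega_\phi^{j/3}$. We call a pair of real convergent series \emph{admissible} if it has the form
\begin{equation}\label{adm}
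\begin{gathered}
\nu=1+\sum_{j\ge3}\hat\nu_j\,\Omega_\phi^{j/3},\qquad \kappa=1+\sum_{j\ge2}\hat\kappa_j\,\Omega_\phi^{j/3},\\
\hat\kappa_3=6\hat\nu_3\ne0,\qquad\hat\nu_4<0 .
\end{gathered}
\end{equation}
By (\ref{lead}), every rotating metric has admissible curves.

Now reverse the problem. Take any admissible pair and any $m>0$. Then (\ref{lead}) fixes $J\neq0$ and $a^2>0$. A normal form with these data is the same thing as an analytic solution of (\ref{C12}), (\ref{C3}) and (\ref{C4}) with the initial values (\ref{base}) and $H(0)=1$. The unknown functions are even in $v$, so each of (\ref{C3}) and (\ref{C4}) contains two equations.

Equation (\ref{C3}) involves no derivatives. Treating $v$ and the five unknowns in (\ref{base}) as independent variables, we find from (\ref{aux})
\begin{equation}\label{alg}
\frac{\nu\Theta-N}{v^3}=2JP^2-\bar Y+v\Big[P\bar Z-\frac32a^2P^{7/3}+\frac{a^2(2\bar X-P^2)}{2P}\Big]+O(v^2).
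\end{equation}
The even part of this function, and its odd part divided by $v$, are analytic in $u$ and the five unknowns. Both vanish at $u=0$ for the values (\ref{base}). Their Jacobian with respect to $(\bar Y,\bar Z)$ there is $\mathrm{diag}(-1,1)$. By the implicit function theorem, (\ref{C3}) is equivalent to giving $\bar Y$ and $\bar Z$ as definite analytic functions of $u$ and $\mathbf q=(\bar X,P,S)$, with
\begin{equation}\label{Ybar}
\bar Y=2JP^2+O(u).
\end{equation}

Next consider (\ref{C4}). Its left side has no term linear in $v$. It therefore equals $K_0+v^3K_1$, with $K_0$ and $K_1$ analytic in $(u,\mathbf q)$, and (\ref{aux}) and (\ref{lead}) give
\[
K_0=P^2+O(u),\qquad K_1=12JP^3+2PS+O(u).
\]
Separating even and odd parts, (\ref{C4}) is equivalent to
\begin{equation}\label{C4split}
H^2=\frac{WP(P-2\D P)}{K_0},\qquad 2K_0(S+\D S)+K_1(P-2\D P)=0 .
\end{equation}
The first equation just defines $H$, and gives $H(0)=1$.

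We are left with the two equations (\ref{C12}) and the second equation of (\ref{C4split}). After $\bar Y$ and $\bar Z$ are eliminated, these three equations are linear in $\D\mathbf q$, with coefficients analytic in $(u,\mathbf q)$. When $u$ is set to zero in the coefficients, they read
\[
\D\bar X=P^2-\bar X,\qquad 4JP\,\D P=-6JP^2-2S,\qquad \D S=-S-\Big(6JP+\frac SP\Big)(P-2\D P).
\]
Because $J\ne0$, they can be solved for $\D\mathbf q$. This is where rotation is essential. The exact problem is thus a first-order system $\D\mathbf q=\mathbf G(u,\mathbf q)$, with $\mathbf G$ analytic near $u=0$, $\mathbf q=\mathbf q_0\equiv(1,1,-3J)$, and
\begin{equation}\label{G}
\mathbf G(0,\mathbf q)=\Big(P^2-\bar X,\ \ -\frac32P-\frac{S}{2JP},\ \ -11S-24JP^2-\frac{S^2}{JP^2}\Big).
\end{equation}
This vanishes at $\mathbf q_0$, where its Jacobian matrix is
\begin{equation}\label{A}
\mathsf A=\begin{pmatrix}-1&2&0\\0&-3&-1/(2J)\\0&-30J&-5\end{pmatrix},\qquad\text{with eigenvalues } 0,\,-1,\,-8 .
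\end{equation}
The system is of Briot--Bouquet type \cite{Briot}, and no eigenvalue is a positive integer. It therefore has exactly one analytic solution with $\mathbf q(0)=\mathbf q_0$; Appendix~\ref{app:BB} contains the short proof. Each Taylor coefficient of $\mathbf q$ follows from the earlier ones by inverting $j-\mathsf A$, so the reconstruction is explicit. We have proved the following.

\medskip
\noindent\textbf{Result 1.} \textit{The precession curves of rotating metrics (\ref{metric}) are exactly the admissible pairs (\ref{adm}). For every admissible pair and every $m>0$, there is exactly one normal form of mass $m$ with these curves.}
\medskip

To see how the metric changes with $m$, define
\begin{equation}\label{star}
X_*=m^{2/3}\big(X_1-\tfrac23\big),\qquad Y_*=m^{2/3}\big(Y_1+\tfrac23\big),\qquad H_*=m^{2/3}\big(H_1+\tfrac23\big).
\end{equation}
Appendix~\ref{app:exp} shows that
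\begin{equation}\label{inv}
X_*+H_*=-\frac{\hat\kappa_2}2,\qquad Y_*-2X_*=\frac{\hat\nu_5}{\hat\nu_3},\qquad 2Y_*-X_*=\frac{\hat\kappa_5}{6\hat\nu_3}-\frac{19}{18}\hat\kappa_2 .
\end{equation}
These equations are independent, so the curves determine $X_*$, $Y_*$ and $H_*$ without knowledge of $m$. There are two immediate consequences.

First, take the curves of a rotating Kerr black hole of mass $M_{\rm K}$. The metric of mass $m$ that shares them has
\begin{equation}\label{twin}
\gamma=\tfrac53\,(M_{\rm K}/m)^{2/3}-\tfrac23 .
\end{equation}
For $m\ne M_{\rm K}$ we get $\gamma\neq1$, so this metric is not Kerr. It nevertheless has exactly the Kerr precession frequencies, at every PN order and for both senses of revolution.

Second, if $\gamma=1$ is assumed, then $m^{2/3}=\frac35H_*$. \emph{Among rotating metrics with $\gamma=1$, one nearly circular inspiral determines the entire normal form, including the mass.} By (\ref{gamma}), the condition is just $\alpha_{11}=\epsilon_1$. It holds for the Johannsen metric with its usual weak-field constraints \cite{Johannsen}, and for both restricted classes of \cite{Yagi}, including the one used in \cite{Tahura}.

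\subsection{Eccentric orbits}\label{sec:ecc}

We now make no assumption on $\gamma$ and show that eccentric orbits supply the missing number. By (\ref{ks}) and (\ref{star}),
\begin{equation}\label{mass}
m^{2/3}=\tfrac32\,\hat s+\tfrac34\,(Y_*+H_*),\qquad \hat s\equiv m^{2/3}s .
\end{equation}
It is therefore enough to prove that $\F$ determines $\hat s$.

Assume $k_0\ne0$. This can be checked from the data, since it means $\hat\kappa_2\neq0$. By (\ref{kn}), $\F=\zeta^2\F_2(y)+O(\zeta^3)$ with $\F_2(0)\ne0$. Put $\mathcal I=[\F_2(y)/\F_2(0)]^3$ and $T=y^6$. Taking $w\to0$ in (\ref{exact}) and (\ref{kn}) gives
\begin{equation}\label{curve}
T=\frac{\tau^3}{(1+\hat b\tau)^2},\qquad \mathcal I=\frac{(1+\hat c\tau)^3}{(1+\hat s\tau)^2},
\end{equation}
where $\hat b=m^{2/3}b$, $\hat c=m^{2/3}k_1/k_0$ and $\tau=m^{-2/3}\xi=y^2+O(y^4)$. This limit only selects Taylor coefficients of the analytic function $\F$, and these are fixed by its values on physical orbits.

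Suppose that two sets $(\hat b_i,\hat c_i,\hat s_i)$, $i=1,2$, with parameters $\tau_1$ and $\tau_2$, give the same function $\mathcal I(y)$. There are two cases.

\emph{Case 1: $\mathcal I=1+O(y^6)$.} We have
\begin{equation}\label{logI}
\ln\mathcal I=(3\hat c-2\hat s)\,\tau-\tfrac12(3\hat c^2-2\hat s^2)\,\tau^2+O(\tau^3).
\end{equation}
Both sets must then satisfy $3\hat c=2\hat s$ and $3\hat c^2=2\hat s^2$. Hence $\hat s_1=\hat s_2=0$.

\emph{Case 2: otherwise.} We work in the field of meromorphic germs at $y=0$. A rational function of $T$ that equals $1$ at $y=0$ is $1+O(y^6)$, so $\mathcal I\notin\mathbb C(T)$. Since $T$ is a rational function of $\tau_i$ of degree three, $\mathbb C(\tau_i)$ has degree three over $\mathbb C(T)$. This degree is prime, so there is no field strictly between the two. It follows that
\[
\mathbb C(\tau_1)=\mathbb C(T,\mathcal I)=\mathbb C(\tau_2).
\]
Thus $\tau_2$ is a M\"obius function of $\tau_1$. Both equal $y^2+O(y^4)$, so $\tau_2=\tau_1/(1+\sigma\tau_1)$ for some constant $\sigma$. Equating the two expressions for $T$ gives
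\[
(1+\sigma\tau_1)\big(1+(\sigma+\hat b_2)\tau_1\big)^2=(1+\hat b_1\tau_1)^2 .
\]
So $1+\sigma\tau_1$ is the square of a rational function, which forces $\sigma=0$. Equating the two expressions for $\mathcal I$ now shows that $(1+\hat s_1\tau_1)^2/(1+\hat s_2\tau_1)^2$ is the cube of a rational function. If $\hat s_1\neq\hat s_2$, it would have a zero or a pole of order two, which a cube cannot have. Hence $\hat s_1=\hat s_2$.

In both cases $\hat s$ is determined. Then (\ref{mass}) gives $m$, and Result 1 gives the rest of the metric.

\medskip
\noindent\textbf{Result 2.} \textit{Let two rotating metrics (\ref{metric}) have the same precession curves $\nu$ and $\kappa$, with nonzero 1PN periastron advance, and the same eccentric frequency relation $\F$. Then they have the same normal form. In particular, they have the same mass and angular momentum, and they differ only by a change of radial coordinate.}
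\medskip

Taking one of the two metrics to be Kerr, we see that no combination of the infinitely many deviation parameters reproduces these data for a rotating Kerr black hole, unless the deformed metric is that same black hole. This holds however the mass and spin are readjusted, and whatever the flux.

Near Kerr, finitely many coefficients give the mass. Write $\ln\mathcal I=F_1y^2+F_2y^4+\cdots$, where $F_1$ and $F_2$ come from the terms of $\F$ through 3PN order. With $\tau=y^2+\frac23\hat by^4+\cdots$, Eq.~(\ref{logI}) gives
\[
F_1=3\hat c-2\hat s,\qquad F_2=\tfrac23\hat bF_1-\tfrac12(3\hat c^2-2\hat s^2).
\]
Also $\hat b=2\hat s+2H_*+Y_*$. Eliminating $\hat b$ and $\hat c$,
\begin{equation}\label{quad}
(\hat s+F_1)^2=3F_2+\tfrac32F_1^2-2F_1(2H_*+Y_*).
\end{equation}
For Kerr of unit mass, $F_1=\frac94$, $F_2=\frac{213}{32}$, $H_*=\frac53$ and $Y_*=\frac83$, so the right side is $\frac9{16}$. In (\ref{mass}), the two roots give $m^{2/3}=1$ and $m^{2/3}=-\frac54$. Only the larger root is physical, and by continuity this remains true near the Kerr values.

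\subsection{Rotation and the polar frequency are needed}

If $a=0$, then $Y=0$, $Z=u^2$ and $\Omega_\theta=\Omega_\phi$ on every orbit. For \emph{any} $X$, Eq.~(\ref{C4}) can be solved for $H$ so as to give the Schwarzschild curve $\kappa=1-6x^2$. Then $k_0=3$, and $(\sqrt\xi,w)\mapsto(y,\sqrt k)$ is invertible at the origin. The eccentric orbits simply fill the wedge between $y=0$ and the circular curve. The weak-field frequency triples are thus those of Schwarzschild, although $X$ is arbitrary.

If the orbits are exactly equatorial, as in \cite{Kumar,Tahura}, then $\Omega_\theta$ is not observed. Take any analytic $\psi(u)=u+O(u^4)$ and make the replacement
\[
(X,Y,Z,H)\ \longrightarrow\ \Big(X\circ\psi,\ Y\circ\psi,\ Z\circ\psi,\ \frac{u^2\psi'}{\psi^2}\,H\circ\psi\Big).
\]
This preserves the form (\ref{coeffs}). It changes the normal form unless $\psi(u)=u$, because $X$ is invertible near $u=0$. On the equatorial plane, however, it is only a change of coordinate in (\ref{normal}). Every equatorial geodesic keeps its $E$, $L$, $\Omega_r$ and $\Omega_\phi$, so again one whole function is invisible.

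\section{Discussion}\label{sec:disc}

We have determined what the frequencies of nearly equatorial EMRIs can reveal about the refined deformed Kerr geometry. The analysis of \cite{Kumar} followed three parameters at leading order with an assumed flux, and at that order they only shift the mass. Here all radial deviations are present together, at finite size and at any nonzero spin. One nearly circular inspiral fixes them up to the mass, and fixes the mass too if $\gamma=1$. Eccentric orbits fix the mass without that condition, provided $k_0\neq0$. In effect, separability takes over the role that the vacuum equations play in Ryan's theorem: it ties the geometry off the equator to four radial functions, and rotation makes all four visible.

The proofs are carried out near spatial infinity. Since everything is analytic, an arc of the precession curves and an open patch of the frequency surface, within their domains of analyticity, carry the same information. Likewise, the normal form is determined as far inward as its functions continue analytically. We do not claim that the non-Kerr metrics in (\ref{twin}) extend to black holes.

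Like Ryan's theorem, Results 1 and 2 concern exact data. They show that the deviations can be identified, but give no error bars for LISA. Analytic continuation amplifies noise, and the reconstruction degrades as $J\to0$. Result 2 also uses orbits of several eccentricities in the same geometry. We have assumed that the secondary follows geodesics at leading order in the mass ratio, that the inclination is infinitesimal, and that $g(\theta)=0$. The case $J=0$ with $a\neq0$ is not covered, nor is the determination of the mass when $k_0=0$ and $\gamma$ is unknown. Natural next steps are to allow finite inclination, which would give access to $g(\theta)$, and to study the phase (\ref{Psi}) in realistic noise with the mass and spin left free.

\appendix

\section{Expansion of the frequencies}\label{app:exp}

\emph{Eccentric orbits.} Let $[\,\cdot\,]_0$ denote the constant Laurent coefficient in $u$, so that $\av{\varphi}=[H\varphi\,\Pi^{-1/2}]_0$. Write $\Pi=C+2wB+w^2U$, where
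\[
\begin{gathered}
C=Z/u^2=1-a^2u^2+\cdots,\qquad B=Y/u^2=2Ju(1+Y_1u+\cdots),\\
U=(\xi-X)/u^2=\xi u^{-2}-2u^{-1}-2X_1+\cdots .
\end{gathered}
\]
Then
\[
\Pi^{-1/2}=(C+2wB)^{-1/2}-\tfrac12w^2U\,(C+2wB)^{-3/2}+O(w^4).
\]
The first term is holomorphic and contributes only through its value at $u=0$. Therefore
\[
k=-\tfrac12w^2\,[HC^{-1/2}U]_0+O(w^3)=-\tfrac12w^2\big[\xi(H_2+\tfrac12a^2)-2H_1-2X_1\big]+O(w^3).
\]
For $n$, the function in the bracket is $wB+(C-1)-\frac12a^2\xi w^2+O(w^4)$. At order $w^2$, the term $-\frac12a^2\xi$ cancels against $-\frac12[H(C-1)C^{-3/2}U]_0=\frac12a^2\xi$. At order $w^3$, the product $(C-1)BU$ is $O(u)$ and drops out. What remains is
\[
n=-\tfrac12w^3\,[HBC^{-3/2}U]_0+O(w^4)=Jw^3\big[2-(Y_1+H_1)\xi\big]+O(w^4).
\]
This proves (\ref{kn}) and (\ref{ks}).

\emph{Circular orbits.} From (\ref{C12}), $\Lambda=1+X_1v^2-3Jv^3+O(v^4)$. Then (\ref{aux}) gives $x^3=v^3[1+(X_1-2)v^2-Jv^3+O(v^4)]$, or
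\begin{equation}\label{vx}
v=x\big[1-\tfrac13(X_1-2)x^2+\tfrac13Jx^3+O(x^4)\big].
\end{equation}
The two frequency ratios are
\[
\nu=\frac{C+B/\ell}{\sqrt{1+a^2\xi/\ell^2}},\qquad \kappa=\frac{\ell^2Z''+2\ell Y''-X''}{2H^2(\ell^2+a^2\xi)},
\]
with $\ell=\Lambda/v$ and $\xi=v^2+O(v^4)$. Expanding,
\begin{align*}
\nu&=1+2Jv^3-\tfrac32a^2v^4+2J(Y_1-X_1)v^5+O(v^6),\\
\kappa&=1-2(X_1+H_1)v^2+12Jv^3+c_4v^4+24J(Y_1-X_1-H_1)v^5+O(v^6).
\end{align*}
The coefficient $c_4$ is not needed, because $v^4=x^4+O(x^6)$. Substituting (\ref{vx}) gives (\ref{lead}), with $\nu_3=2J$ and
\[
\kappa_2=-2(X_1+H_1),\qquad \nu_5=2J(Y_1-2X_1+2),\qquad \kappa_5=12J(2Y_1-X_1+2)+\tfrac{38}3J\kappa_2 .
\]
Multiplying $\kappa_2$, $\nu_5/\nu_3$ and $\kappa_5/\nu_3$ by $m^{2/3}$ yields (\ref{inv}).

\section{The singular initial value problem}\label{app:BB}

We recall the standard argument in the form needed here. Put $\mathbf z=\mathbf q-\mathbf q_0$, so that $\D\mathbf z=\mathsf A\mathbf z+\mathbf g(u,\mathbf z)$. There is a constant $c$ such that, near the origin and for $0<t\le1$,
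\[
|\mathbf g|\le c\,(|u|+|\mathbf z|^2),\qquad \|\partial_{\mathbf z}\mathbf g\|\le c\,(|u|+|\mathbf z|),\qquad \|t^{-\mathsf A}\|\le c .
\]
The last bound holds because $\mathsf A$ is diagonalizable and $t^{-\mathsf A}$ has eigenvalues $1,t,t^8$. Integrating the $t$-derivative of $t^{-\mathsf A}\mathbf z(tu)$ shows that a holomorphic $\mathbf z$ with $\mathbf z(0)=0$ solves the system if and only if
\[
\mathbf z(u)=\int_0^1t^{-\mathsf A}\,\mathbf g\big(tu,\mathbf z(tu)\big)\,\frac{dt}{t}.
\]
Consider holomorphic functions on $|u|<\rho$ with the norm $\sup|\mathbf z(u)|/|u|$. On the ball of radius $R$, the right side has norm at most $c^2(1+R^2\rho/2)$ and Lipschitz constant at most $c^2(1+R)\rho/2$. For any $R\ge2c^2$ and small enough $\rho$, it is therefore a contraction of this ball. Its fixed point is a solution, and is real for real $u$ because the iterates starting from zero are real. Any two analytic solutions vanishing at $u=0$ lie in one such ball, for $R$ large and $\rho$ small, so they coincide.

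\end{document}
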